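\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Hurwitz existence problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational function with prescribed local degrees over three points amounts to a solution of $A_1+A_2+A_3=0$ in coprime binary forms with prescribed multiplicities of zeros. We study the same problem for $k\geq4$ forms, that is, for rational curves in $\PP^{k-2}$ with prescribed tangency to $k$ hyperplanes. We show that the divisibility obstructions of the classical problem disappear: if the multiplicities are at most $M$, then a solution exists in every degree $d$, as soon as the total number of zeros exceeds $d$ by a constant depending only on $k$ and $M$. For arbitrary multiplicities, we prove an analogue of the prime-degree conjecture in every dimension, with a sharp bound, and extend it to degrees slightly larger than a prime. As an application, we obtain a version of Halphen's theorem for any number of terms, with control of the degrees.
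\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$ and $k\geq3$ be integers. By a \emph{branch datum} of degree $d$ and length $k$ we mean a collection $\Pi=(\Pi_1,\dots,\Pi_k)$ of partitions
$\Pi_j=(\pi_{j,1},\dots,\pi_{j,m_j})$ of $d$, trivial partitions being allowed. A \emph{realization} of $\Pi$ is a collection of pairwise coprime complex binary forms $A_1,\dots,A_k$ of degree $d$ such that
\begin{equation}\label{sum}
A_1+A_2+\dots+A_k=0
\end{equation}
and the multiplicities of the zeros of $A_j$ form the partition $\Pi_j$. The \emph{excess} of $\Pi$ is the number
\[
e(\Pi)=m_1+m_2+\dots+m_k-d .
\]

For $k=3$, the function $-A_1/A_3$ has local degrees $\Pi_1,\Pi_2,\Pi_3$ over $0,1,\infty$, and it has $e(\Pi)-2$ further critical points, counted with multiplicity. Thus, deciding which data with $k=3$ and $e(\Pi)=2$ have a realization is the Hurwitz existence problem for rational functions with three critical values. For general $k$, set
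\[
W=\{x\in\C^k : x_1+\dots+x_k=0\}.
\]
A realization is then a rational curve of degree $d$ in $\PP(W)\cong\PP^{k-2}$ with prescribed orders of contact with the $k$ hyperplanes $x_j=0$.

For $h=1,2$, we say that $\Pi$ is \emph{realizable through $h$ general points} if any $h$ general points of $\PP(W)$ lie on a curve realizing $\Pi$. For $k=3$, this is ordinary realizability. The role of the Riemann--Hurwitz inequality is played by the necessary conditions
\begin{equation}\label{nec}
e(\Pi)\geq2\quad(h=1),\qquad e(\Pi)\geq k-1\quad(h=2)
\end{equation}
(see Lemma~\ref{free}). The question considered in this paper is to what extent they are sufficient.

For $k=3$, they are very far from sufficient. Pakovich \cite{pak} showed that a rational function whose local degrees are compatible with a spherical orbifold must decompose, and derived from this many series of non-realizable data. For instance, writing $u^v$ for $v$ entries equal to $u$, the datum $((2^m),(2^m),(2^m))$ has excess $m$ and no realization for odd $m$. The same happens for $((2^{15m}),(3^{10m}),(5^{6m}))$. So no lower bound on the excess guarantees realizability, even when all the entries are equal to two. In the positive direction, Song, Wen, and Zhang \cite{swz} recently proved the conjecture of Edmonds, Kulkarni, and Stong \cite{eks} that the Hurwitz problem has no exceptions in prime degree.

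Our main result shows that obstructions of the above kind exist only for three terms.

\begin{theorem}\label{main}
For all $k\geq4$ and $M\geq1$, there exists a constant $C=C(k,M)$ such that every branch datum $\Pi$ of length $k$, of any degree, whose entries do not exceed $M$ and whose excess is at least $C$, is realizable through a general point.
\end{theorem}

In view of \eqref{nec}, this solves the problem for bounded entries up to an additive constant in the excess. No assumption is made on the divisibility of the entries or of the degree.

The proof relies on a second result, in which the entries are arbitrary and the bound is explicit. For a prime $p$, let $\nu_p(\Pi)$ be the number of partitions $\Pi_j$ containing a subcollection of entries with sum $p$.

\begin{theorem}\label{prime}
Let $\Pi$ be a branch datum of length $k\geq3$ and degree $d=p+\kappa$, where $p$ is a prime and $0\leq\kappa\leq k-3$. If $\kappa>0$, assume that $p\geq k$. Let $h\in\{1,2\}$, and suppose that
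\begin{equation}\label{bound}
e(\Pi)\geq\kappa(k-2)+\max\{h,\nu_p(\Pi)\}-1 .
\end{equation}
Then $\Pi$ is realizable through $h$ general points.
\end{theorem}

For $\kappa=0$, we have $\nu_p(\Pi)=k$. For $\kappa=1$, the number $\nu_p(\Pi)$ counts the partitions having an entry equal to one. Comparing \eqref{bound} with \eqref{nec}, we obtain exact criteria.

\begin{corollary}\label{sharp}
Let $\Pi$ be a branch datum of length $k$, and let $p$ be a prime.
\begin{enumerate}
\item If $d=p$, then $\Pi$ is realizable through two general points if and only if $e(\Pi)\geq k-1$.
\item The same criterion holds if $d=p+1$, $p\geq k\geq4$, and at most two of the partitions have an entry equal to one.
\item If $d=p+1$, $p\geq5$, $k=4$, and at most one of the partitions has an entry equal to one, then $\Pi$ is realizable through a general point if and only if $e(\Pi)\geq2$.
\end{enumerate}
\end{corollary}

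The first assertion is the prime-degree theorem for rational curves in all dimensions; for $k=3$ it follows from \cite{swz}. The other two have no counterpart for $k=3$. For example, the datum $((2^{45}),(3^{30}),(5^{18}))$ of degree $89+1$ is non-realizable, whereas it becomes realizable after any fourth partition of $90$ is added.

Let us now turn to the equation
\begin{equation}\label{fermat}
X_1^{a_1}+X_2^{a_2}+\dots+X_k^{a_k}=0,\qquad a_j\geq2,
\end{equation}
and set $\chi=1/a_1+\dots+1/a_k-1$. By a \emph{solution of degree $d$} we mean a solution in pairwise coprime binary forms with $\deg X_j=d/a_j$. For $k=3$, Halphen's theorem \cite{hal} states that non-constant solutions exist only if $\chi>0$, and that they all come from Klein's Galois coverings. In particular, their degree is divisible by $2/\chi$ (see \cite{fz}, \cite{pak}). For more terms, the picture is as follows.

\begin{theorem}\label{halphen}
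Let $k\geq4$, and let $d$ be a positive common multiple of $a_1,\dots,a_k$.
\begin{enumerate}
\item If $\chi>0$ and $d$ is large enough, then through a general point of $\PP(W)$ there passes a curve $(X_1^{a_1}:\dots:X_k^{a_k})$ given by a solution of degree $d$ in square-free forms. If $\chi\leq0$, then no solution of degree $d$ passes through a general point.
\item If $d-1$ is a prime power, $d-1\geq k$, and $d\chi\geq k-3$, then \eqref{fermat} has a solution of degree $d$.
\end{enumerate}
\end{theorem}

As an illustration, take the exponents $(2,3,7,41)$, singled out by Campana \cite{cam} as a test case for orbifold rational curves. Here $\chi=1/1722$, and $1721$ is a prime. Hence
\[
X^2+Y^3+Z^7+T^{41}=0
\]
has a solution in pairwise coprime forms of degrees $861$, $574$, $246$, $42$, the smallest positive degrees allowed by homogeneity.

The closest earlier work for $k\geq4$ concerns Campana's conjecture on rational curves on Fano orbifolds (see \cite{cam}, \cite{clt}, \cite{lt}). It was recently proved by Chen and Tseng \cite{ct1}, \cite{ct2}; see also the related theorem of Xu \cite{xu}. For $\chi>0$, their result gives solutions of \eqref{fermat} in some unspecified degree, so the new content of Theorem~\ref{halphen} is the control of the degree. Theorems~\ref{main} and~\ref{prime} prescribe the degree and every multiplicity, and they also cover data that do not come from a Fano orbifold. An example is $((4^m),(4^m),(4^m),(3^u,5^v))$, which has excess $(u-v)/4$, although the exponents $(4,4,4,5)$ have $\chi<0$. We use none of these results.

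Let us indicate the limits of what is proved. We do not settle the classical Hurwitz problem in composite degree, and in particular Zieve's conjecture (see \cite{lsx}). The constant in Theorem~\ref{main} is not made explicit, and we do not know whether it can be chosen independent of $M$.

Our approach starts from the observation that in characteristic $p$, for $\kappa\leq k-3$, equation \eqref{sum} has a solution of degree $p+\kappa$ in which every $A_j$ is a power of one linear form. Such a solution is a degenerate realization of every datum of this degree, and a dimension count shows that it lifts to characteristic zero. For $\kappa=0$, the solution is the Frobenius cover of a line; reduction modulo the degree is also the starting point of \cite{swz}. For $\kappa=1$, it is one of the classical lines on the Fermat hypersurface of degree $p+1$ (see \cite{seg}), and this is where the condition $k\geq4$ enters. Theorem~\ref{main} is then obtained by cutting a datum into three pieces whose degrees have the form $p+1$ and one bounded piece, and gluing their realizations. Lifting curves by a dimension count goes back to Mori \cite{mori}, and gluing free curves to Koll\'ar, Miyaoka, and Mori \cite{kmm}. We give direct proofs of the versions we need.

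In Section~\ref{s2}, we describe deformations of solutions of \eqref{sum}. Section~\ref{s3} contains the proof of Theorem~\ref{prime} and an application to sums of powers of small degree. Theorem~\ref{main} is proved in Section~\ref{s4}, and Theorem~\ref{halphen} in Section~\ref{s5}.

\section{Weak solutions and their deformations}\label{s2}

\subsection{Weak solutions}
Let $K$ be an algebraically closed field. We denote by $S_D$ the space of forms of degree $D$ in $x,y$ over $K$, and identify it with the space of polynomials of degree at most $D$ in $t=x/y$. The value of an element of $S_D$ at $t=\infty$ is its coefficient of $t^D$.

Fix a datum $\Pi$ of degree $d$ and length $k$, and set
\[
e=e(\Pi),\qquad \delta=e+k-1 .
\]
A \emph{weak solution} of type $\Pi$ over $K$ consists of non-zero linear forms $\ell_{j,i}$ and non-zero constants $\gamma_j$ such that the forms
\[
A_j=\gamma_j\prod_{i=1}^{m_j}\ell_{j,i}^{\pi_{j,i}}
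\]
satisfy \eqref{sum} and have no zero common to all of them. Thus, a realization is a complex weak solution whose forms $\ell_{j,i}$ are pairwise non-proportional.

After a linear change of variables, we may assume that $\ell_{j,i}=t-a_{j,i}$. Equation \eqref{sum} then becomes a system of $d+1$ equations with integer coefficients in the $k+\sum m_j$ unknowns $\gamma_j^{\pm1}$, $a_{j,i}$. Let $Z$ be the open part of the resulting scheme over $\Z$ where the $A_j$ have no common zero. The number of unknowns exceeds the number of equations by $\delta$.

For a weak solution, we set
\[
B_j=A_j\Big/\prod_{i=1}^{m_j}\ell_{j,i}\in S_{d-m_j}.
\]
For $h=0,1,2$, we call the solution \emph{$h$-free} if the ideal $(B_1,\dots,B_k)$ contains $S_{d-h}$. This is an open condition on $Z$. The forms $B_j$ have no common zero, so they define an exact sequence of vector bundles on $\PP^1$:
\[
0\longrightarrow\E\longrightarrow\bigoplus_{j=1}^k\OO(m_j)\longrightarrow\OO(d)\longrightarrow0 .
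\]
The bundle $\E$ has rank $k-1$ and degree $e$. Since $m_j-h\geq-1$, the space $H^1(\E(-h))$ is the quotient of $S_{d-h}$ by the above ideal. Hence a solution is $h$-free if and only if $\E$ is a sum of line bundles of degrees at least $h-1$. In this case, $\dim H^0(\E)=\delta$.

A \emph{stratum} of $Z(K)$ is the set of points with a fixed pattern of equalities among the $a_{j,i}$. On a stratum, we use the $\gamma_j$ and the distinct values of the $a_{j,i}$ as coordinates. Its dimension is at most the largest dimension of the space of solutions of the linearized equations at its points. For a variation $(\dot\gamma,\dot a)$ preserving the equalities, set
\begin{equation}\label{var}
r_j=\frac{\dot\gamma_j}{\gamma_j}-\sum_{i=1}^{m_j}\frac{\pi_{j,i}\,\dot a_{j,i}}{t-a_{j,i}},
\qquad
g_j=r_j\prod_{i=1}^{m_j}(t-a_{j,i})\in S_{m_j}.
\end{equation}
Then $\dot A_j=r_jA_j=g_jB_j$, so the linearized equations read
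\[
g_1B_1+\dots+g_kB_k=0 .
\]
In other words, they say that $(g_j)$ is a section of $\E$.

\subsection{Free solutions}
In this subsection, $K=\C$. The map $(\dot\gamma,\dot a)\mapsto(g_j)$ is then injective on every stratum, and at a realization it is an isomorphism onto $\bigoplus S_{m_j}$. Hence the Zariski tangent space of $Z(\C)$ at a realization is $H^0(\E)$.

If $b\in\PP^1$ is not a zero of any $A_j$, then multiplication by the numbers $B_j(b)$ identifies the fiber $\E_b$ with $W$. Under this identification, the differential of the \emph{evaluation map} $(A_j)\mapsto(A_j(b))\in W$ is the evaluation of sections of $\E$ at $b$. We conclude that, for $h=1,2$, at an $h$-free realization:
\begin{itemize}
\item the Jacobian matrix of the system \eqref{sum} has full rank $d+1$;
\item the evaluation map at any $h$ distinct points that are not zeros of the $A_j$ is a submersion to $W^h$.
\end{itemize}

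\begin{lemma}\label{free}
For $h=1,2$, the following conditions are equivalent:
\begin{enumerate}
\item $\Pi$ is realizable through $h$ general points;
\item there exists an $h$-free realization of $\Pi$;
\item there exists an $h$-free complex weak solution of type $\Pi$.
\end{enumerate}
They imply the corresponding inequality in \eqref{nec}.
\end{lemma}

\begin{proof}
We have just seen that (2) implies (1). Assume (1). By a change of parameter, the given points may be placed at $t=\infty$ and, if $h=2$, at $t=0$. The substitutions $A_j(t)\mapsto\lambda A_j(\mu t)$ rescale the values at these two points independently. Therefore, the evaluation map from the variety of realizations to $W^h$ is dominant, and its differential is surjective at a general point of some component. At this point, $H^0(\E)$ surjects onto the sum of $h$ fibers of $\E$. So every summand of $\E$ has degree at least $h-1$, which is (2).

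Clearly (2) implies (3). For the converse, consider the non-empty open subset of $Z(\C)$ formed by the $h$-free weak solutions. All its components have dimension at least $\delta$. Thus, it suffices to show that in this set each stratum on which two of the $a_{j,i}$ take the same value $b$ has dimension less than $\delta=\dim H^0(\E)$.

If $a_{j,i}=a_{j,i'}=b$ with $i\neq i'$, then \eqref{var} shows that $g_j(b)=0$ for all variations along the stratum. Otherwise, $a_{j,i}=a_{j',i'}=b$ with $j\neq j'$. Then $g_j(b)$ and $g_{j'}(b)$ are fixed non-zero multiples of $\dot b$, and so they satisfy a non-trivial linear relation. On the other hand, $A_l(b)\neq0$ for some $l$, and this $l$ differs from the indices involved. Since $B_l(b)\neq0$, the coordinates with those indices take arbitrary values on the fiber
\[
\E_b=\Big\{\xi\in\C^k:\sum_jB_j(b)\xi_j=0\Big\}.
\]
As $\E$ is globally generated, in both cases the variations along the stratum lie in a proper subspace of $H^0(\E)$. This proves (2).

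Finally, take an $h$-free realization. If $h=2$, all $k-1$ summands of $\E$ have positive degree, so $e\geq k-1$. If $h=1$, all summands have non-negative degree. The vectors $(\partial_xA_j/B_j)$ and $(\partial_yA_j/B_j)$ are sections of $\E(-1)$, and they are generically independent because $A_1/A_2$ is not constant. Hence at least two summands have positive degree, and $e\geq2$.
\end{proof}

\section{Proof and applications of Theorem~\ref{prime}}\label{s3}

\subsection{Powers of linear forms}
Let $K=\overline\F_p$, and let $q$ be a power of $p$. For distinct $t_1,\dots,t_k\in K$, we write $\ell_j=x-t_jy$.

\begin{lemma}\label{seed}
Let $0\leq\kappa\leq k-3$, and assume that $q\geq k$ if $\kappa>0$. Then there exist distinct $t_j\in K$ and non-zero $\gamma_j\in K$ such that
\begin{equation}\label{special}
\gamma_1\ell_1^{\,q+\kappa}+\dots+\gamma_k\ell_k^{\,q+\kappa}=0 .
\end{equation}
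\end{lemma}

\begin{proof}
Choose distinct $t_j\in K$, taking them in $\F_q$ if $\kappa>0$. Set $\tau_j=t_j^q$ and $\gamma_j=\prod_{i\neq j}(\tau_j-\tau_i)^{-1}$. By the Lagrange interpolation formula, $\sum_j\gamma_jP(\tau_j)=0$ for every polynomial $P$ of degree at most $k-2$. The polynomial $P(\tau)=(t^q-\tau)(t-\tau)^\kappa$ has degree $\kappa+1\leq k-2$ in $\tau$. Since $\tau_j=t_j$ when $\kappa>0$, we have $P(\tau_j)=(t-t_j)^{q+\kappa}$.
\end{proof}

The next lemma is a version, in characteristic $p$, of the duality between powers of linear forms and multiple points (cf.\ \cite{ei}).

\begin{lemma}\label{dual}
Let $w_1,\dots,w_k$ be non-negative integers, and let $I=(\ell_1^{w_1},\dots,\ell_k^{w_k})$.
\begin{enumerate}
\item If $q-1\leq D\leq q+k-3$ and $\sum_j(q-w_j)\geq2q-1-D$, then $S_D\subset I$.
\item If $w_j<p$ for all $j$ and $\sum_j(p-w_j)\geq p+k-1$, then $S_{p-2}\subset I$.
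\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), set $q=p$ and $D=p-2$. In both cases, at least two of the $w_j$ do not exceed $q$. Indeed, in case (1) we would otherwise have
\[
\sum_j(q-w_j)\leq q-k+1<2q-1-D .
\]
Discarding the indices with $w_j>q$ only increases the sum, so we may assume that $w_j\leq q$ for all remaining $j$. Since $\ell_j^q=x^q-t_j^qy^q$, the ideal $I$ contains $x^q$ and $y^q$. It is therefore enough to prove that the image of $I$ in the graded ring
\[
R=K[x,y]/(x^q,y^q)
\]
contains $R_D$. We may assume that $D\leq2q-2$, since otherwise $R_D=0$.

For each $i$, multiplication $R_i\times R_{2q-2-i}\to R_{2q-2}\cong K$ is a perfect pairing. Moreover, $R=K[\ell_j,y]/(\ell_j^q,y^q)$, so the annihilator of $\ell_j^{w_j}$ is generated by $\ell_j^{q-w_j}$. Let $u\in R_{2q-2-D}$ be orthogonal to the image of $I$ in $R_D$. Then $u\ell_j^{w_j}$ is orthogonal to $R_{D-w_j}$, and hence vanishes. Thus $u$ is divisible in $R$ by $\ell_j^{q-w_j}$ for every $j$. We must show that $u=0$.

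In case (1), $u$ has degree less than $q$, and in such degrees $R$ coincides with $K[x,y]$. So $u$ is divisible by $\prod_j\ell_j^{q-w_j}$, whose degree exceeds that of $u$. Hence $u=0$.

In case (2), represent $u$ by a polynomial $U(t)$ of degree at most $p$. For each $j$, it differs from a multiple of $(t-t_j)^{p-w_j}$ by a linear combination of $1$ and $t^p$. Therefore $U'$ is divisible by $\prod_j(t-t_j)^{p-w_j-1}$, which has degree at least $p-1$. But $\deg U'\leq p-2$, so $U'=0$. Thus $U$ is a combination of $1$ and $t^p$, that is, $u=0$.
\end{proof}

\subsection{Lifting to characteristic zero}
Let $\Pi$ be a datum of degree $d<2p$. Let $N$ be the set of indices $j$ such that $\Pi_j$ has a subcollection with sum $p$. Any identity $\sum_j\gamma_j\ell_j^d=0$ with distinct $t_j$ and non-zero $\gamma_j$ defines a point $z_0\in Z(K)$, at which $a_{j,i}=t_j$ for all $i$. At this point, $B_j=\gamma_j\ell_j^{d-m_j}$.

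\begin{proposition}\label{lift}
Let $h\in\{1,2\}$. Assume that $z_0$ is $h$-free, and that for every subset $J\subset N$ the forms
\begin{equation}\label{gens}
\ell_j^{\,d-m_j+1}\quad(j\in J),\qquad \ell_j^{\,d-m_j}\quad(j\notin J)
\end{equation}
generate an ideal containing $S_d$. Then $\Pi$ is realizable through $h$ general points.
\end{proposition}

\begin{proof}
Let $U$ be the open subscheme of $Z$ defined by the following conditions:
\begin{itemize}
\item the solution is $h$-free;
\item $a_{j,i}\neq a_{j',i'}$ whenever $j\neq j'$;
\item for every $J\subset N$ and every choice of indices $i_j$, $j\in J$, the ideal generated by $(t-a_{j,i_j})B_j$, $j\in J$, and $B_j$, $j\notin J$, contains $S_d$.
\end{itemize}
By assumption, $z_0\in U(K)$.

We claim that $\dim U(K)\leq\delta$. Consider a point of a stratum of $U(K)$, and let $J$ be the set of those $j$ for which $A_j$ has a zero of multiplicity divisible by $p$. Since $d<2p$, such a zero $b_j$ is unique and has multiplicity exactly $p$. In particular, $J\subset N$.

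In \eqref{var}, the coefficient of $\dot b/(t-b)$ in $r_j$ is minus the multiplicity of $b$ as a zero of $A_j$. This has two consequences. First, the kernel of the map $(\dot\gamma,\dot a)\mapsto(g_j)$ consists of the variations of the points $b_j$, $j\in J$, and so has dimension $|J|$. Second, for $j\in J$ the function $r_j$ has no pole at $b_j$, so $g_j=(t-b_j)\tilde g_j$ with $\tilde g_j\in S_{m_j-1}$. The linearized equations become
\[
\sum_{j\in J}\tilde g_j\,(t-b_j)B_j+\sum_{j\notin J}g_jB_j=0 .
\]
By the definition of $U$, the left-hand side defines a surjective linear map onto $S_d$. Its kernel therefore has dimension
\[
\sum_j(m_j+1)-|J|-(d+1)=\delta-|J| .
\]
Thus, the linearized equations of the stratum have at most $|J|+(\delta-|J|)=\delta$ independent solutions. This proves the claim.

The scheme $Z$ is locally cut out by $d+1$ equations in a scheme that is smooth over $\Z$ of relative dimension $\delta+d+1$. By Krull's theorem, its local ring at the closed point underlying $z_0$ has dimension at least $\delta+1$. By the claim, the quotient of this ring by $p$ has dimension at most $\delta$. Hence $p$ is not nilpotent in this ring, and $U$ has a point of characteristic zero. Being of finite type over $\Z$, it then has a complex point. This point is an $h$-free weak solution, and Lemma~\ref{free} applies.
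\end{proof}

\subsection{Proof of Theorem~\ref{prime}}
We have $d=p+\kappa<2p$, because either $\kappa=0$ or $\kappa<k\leq p$. Let $z_0$ be the point given by Lemma~\ref{seed} with $q=p$. We check the assumptions of Proposition~\ref{lift}.

Let $J\subset N$, and let $w_j$ be the exponents in \eqref{gens}. Since $\sum m_j=e+p+\kappa$, we have
\begin{equation}\label{count}
\sum_j(p-w_j)=\sum_j(m_j-\kappa)-|J|=p-\kappa+\big(e-\kappa(k-2)\big)-|J| .
\end{equation}
As $|J|\leq\nu_p(\Pi)$, inequality \eqref{bound} shows that this number is at least $p-\kappa-1=2p-1-d$. Moreover, $d\leq p+k-3$. So the ideal generated by \eqref{gens} contains $S_d$ by Lemma~\ref{dual}(1).

It remains to prove that $z_0$ is $h$-free. Take $J=\emptyset$. By \eqref{bound}, the number \eqref{count} is at least
\[
p-\kappa+h-1=2p-1-(d-h).
\]
If $d-h\geq p-1$, we conclude by Lemma~\ref{dual}(1). The only other case is $\kappa=0$, $h=2$. Then $\nu_p(\Pi)=k$, so $e\geq k-1$, and \eqref{count} is at least $p+k-1$. Since $w_j=p-m_j<p$, we conclude by Lemma~\ref{dual}(2). \qed

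\subsection{Sums of powers of small degree}
The Davenport--Stothers problem asks how small the degree of a sum of two powers of coprime polynomials can be, and its solution reduces to the Hurwitz problem (see \cite{zan}). Theorem~\ref{prime} gives examples with any larger number of summands.

\begin{corollary}
Let $n\geq3$, and let $a_1,\dots,a_n\geq2$ be integers with $\sigma=\sum1/a_j<1$. Let $p>n$ be a prime such that $d=p+1$ is divisible by all $a_j$ and $d\sigma\geq n-1$. Then there exist pairwise coprime square-free polynomials $X_j\in\C[t]$ of degrees $d/a_j$ such that
\[
\deg\big(X_1^{a_1}+\dots+X_n^{a_n}\big)=d(1-\sigma)+n-2 .
\]
\end{corollary}

\begin{proof}
Set $m=d(1-\sigma)+n-2$, so that $1\leq m<d$. The datum of length $k=n+1$ formed by the partitions $(a_j^{d/a_j})$ and $(d-m,1^m)$ has excess $k-2$, and exactly one of its partitions has an entry equal to one. It is therefore realizable by Theorem~\ref{prime}. Choose the parameter so that the zero of $A_k$ corresponding to the entry $d-m$ is at infinity.
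\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s4}

\subsection{Gluing}
For data $\Pi'$ and $\Pi''$ of the same length, let $\Pi'\cup\Pi''$ be the datum whose $j$th partition consists of the entries of $\Pi'_j$ and $\Pi''_j$. Both the degree and the excess are additive under this operation. We write $\rho\Lambda$ for the union of $\rho$ copies of a datum $\Lambda$.

\begin{lemma}\label{glue}
If $\Pi'$ and $\Pi''$ are realizable through a general point, then so is $\Pi'\cup\Pi''$.
\end{lemma}

\begin{proof}
Let $d'$ and $d''$ be the degrees of the two data. By Lemma~\ref{free}, a general vector $\gamma\in W$ is a value of a $1$-free realization of each of them. We write these realizations as
\[
A'_j(t)=\gamma_j\prod_i(t-a_{j,i})^{\pi'_{j,i}},
\qquad
A''_j(u)=\gamma_jQ_j(u),\quad Q_j(u)=\prod_i(1-b_{j,i}u)^{\pi''_{j,i}},
\]
with all $a_{j,i}$ and $b_{j,i}$ non-zero. Now regard $\gamma,a,b$ as unknowns close to these values, and consider the equation
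\begin{equation}\label{prod}
\sum_jA'_j(t)\,Q_j(\varepsilon t)=0 .
\end{equation}
For $1\leq l\leq d''$, the coefficient of $t^{d'+l}$ in \eqref{prod} is divisible by $\varepsilon^l$. Dividing it by $\varepsilon^l$, we obtain a system of $d'+d''+1$ equations that depends polynomially on $\varepsilon$ and is equivalent to \eqref{prod} for $\varepsilon\neq0$.

At $\varepsilon=0$, the first $d'+1$ equations say that $\sum_jA'_j=0$. They involve only $\gamma$ and $a$, and their Jacobian matrix has full rank. The other $d''$ equations say that the coefficients of $u,\dots,u^{d''}$ in $\sum_j\gamma_jQ_j(u)$ vanish. Their Jacobian matrix with respect to $b$ also has full rank. Indeed, varying $b$ gives all variations $\dot A''_j=g_jB''_j$ with $g_j(0)=0$, and their sums fill the space $uS_{d''-1}$ because $A''$ is $1$-free.

Thus, at $\varepsilon=0$ the whole system has full rank, and its solution manifold projects submersively to the manifold of realizations of $\Pi'$. Consequently, the map $(\gamma,a,b)\mapsto(A'_j(0))\in W$ is a submersion on it. By the implicit function theorem, for small $\varepsilon\neq0$ the system has a non-empty manifold of solutions on which this map is still a submersion. For these solutions, the zeros $a_{j,i}$ and $1/(\varepsilon b_{j,i})$ are pairwise distinct. So the summands of \eqref{prod} realize $\Pi'\cup\Pi''$, and their values at $t=0$ fill an open subset of $W$.
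\end{proof}

The next lemma allows us to absorb an arbitrary datum, realizable or not.

\begin{lemma}\label{absorb}
Let $k\geq4$, and let $\Lambda$ be realizable through two general points. Then for every datum $\Pi'$ of length $k$ and degree $\rho$, the datum $\Pi'\cup\rho\Lambda$ is realizable through a general point.
\end{lemma}

\begin{proof}
Let $n$ be the degree of $\Lambda$, and let $T_1,\dots,T_k$ be a $2$-free realization of $\Lambda$. The symbols $m_j$, $B_j$, and $\E$ refer to this realization.

\emph{Step 1.} We may assume that $T_1+T_2$ does not vanish at any zero $a$ of any $T_l$. For $l=1,2$, this holds by coprimality. If $l\geq3$, there is an index outside $\{1,2,l\}$, since $k\geq4$, and the corresponding form $B_j$ does not vanish at $a$. As $\E$ is globally generated, it has a section with
\[
g_l(a)=0,\qquad g_1(a)B_1(a)+g_2(a)B_2(a)\neq0 .
\]
This variation fixes $a$ and changes $(T_1+T_2)(a)$. So a general nearby realization has the required property.

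Now place a zero of the form $T_1+T_2$ at $t=\infty$. Then all $T_j$ are polynomials of degree $n$, and their leading coefficients satisfy $\gamma_1+\gamma_2=0$.

\emph{Step 2.} On the hyperplane $\gamma_1+\gamma_2=0$ in the space of unknowns, consider the equation
\begin{equation}\label{twist}
T_1+\dots+T_k+\varepsilon t\,(T_1+T_2)=0 ,
\end{equation}
whose left-hand side lies in $S_n$. At $\varepsilon=0$, the Jacobian matrix with respect to all the unknowns has full rank. Moreover, $\dot\gamma_1+\dot\gamma_2$ does not vanish identically on its kernel, because evaluation at infinity is a submersion to $W$. Hence the restriction of this matrix to the hyperplane has full rank. So for small $\varepsilon$, equation \eqref{twist} has a solution close to the initial one, which we again denote by $T_j$. In the homogeneous coordinates $X=y+\varepsilon x$, $Y=y$, where $\varepsilon\neq0$, it reads
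\begin{equation}\label{twist2}
XT_1+XT_2+YT_3+\dots+YT_k=0 .
\end{equation}
For small $\varepsilon$, none of the $T_j$ is divisible by $X$ or $Y$.

\emph{Step 3.} We claim that for small $\varepsilon\neq0$,
\begin{equation}\label{ideal}
S_n\subset(XB_1,\,XB_2,\,YB_3,\,\dots,\,YB_k).
\end{equation}
This means that the map
\[
\bigoplus_jS_{m_j-1}\longrightarrow S_n,\qquad
(g_j)\longmapsto\sum_jg_jB_j+\varepsilon t\,(g_1B_1+g_2B_2)
\]
is surjective. Divide the coefficient of $t^n$ by $\varepsilon$, and let $\varepsilon$ tend to zero. The limit map sends $(g_j)$ to the pair formed by $\sum_jg_jB_j\in S_{n-1}$ and the coefficient of $t^{n-1}$ in $g_1B_1+g_2B_2$. Its first component is surjective, with kernel $H^0(\E(-1))$. The second component does not vanish on this kernel, since $\E(-1)$ is globally generated for a $2$-free solution. Thus the limit map is surjective, and \eqref{ideal} follows.

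\emph{Step 4.} Regard the $T_j$ and $B_j$ as forms in $X,Y$, and substitute $(X^\rho,Y^\rho)$ for $(X,Y)$ in \eqref{twist2}. We obtain forms
\[
A_j=X^\rho\,T_j(X^\rho,Y^\rho)\quad(j\leq2),\qquad
A_j=Y^\rho\,T_j(X^\rho,Y^\rho)\quad(j\geq3)
\]
of degree $d=\rho(n+1)$, with sum zero and without a common zero. Write the factor $X^\rho$ or $Y^\rho$ of $A_j$ as a product of powers of $X$ or $Y$ with exponents given by $\Pi'_j$. This turns $(A_j)$ into a weak solution of type $\Pi'\cup\rho\Lambda$.

The forms playing the role of the $B_j$ for this weak solution divide the forms obtained from the generators in \eqref{ideal} by the same substitution. Hence their ideal contains $F(X^\rho,Y^\rho)$ for every $F\in S_n$. If $\alpha+\beta=d-1$, then $\lfloor\alpha/\rho\rfloor+\lfloor\beta/\rho\rfloor\geq n$, so the monomial $X^\alpha Y^\beta$ belongs to this ideal. Thus the weak solution is $1$-free, and Lemma~\ref{free} completes the proof.
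\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We use Vinogradov's theorem in arithmetic progressions (see \cite{ay}, \cite{zu}) in the following form. For a fixed even $L$, every sufficiently large integer $m\equiv-3\pmod L$ has at least $c\,m^2/\log^3m$ representations as a sum of three primes congruent to $-1$ modulo $L$, where $c=c(L)>0$. Only $O(m)$ representations involve a prime below a given bound, so the three primes can be taken larger than any given constant.

We also record a special case of Theorem~\ref{prime}, obtained from $\kappa=1$ and $\nu_p\leq k$:
\begin{itemize}
\item[$(*)$] if $p\geq k$ is a prime, then every datum of degree $p+1$ with excess at least $2k-3$ is realizable through two general points.
\end{itemize}

We may assume that $M\geq2$. Set
\[
L=M!,\qquad R=2kL+2k,
\]
and fix an integer $n_0\geq2k$ such that $n_0L-1$ is a prime. Call a datum of degree $L$ a \emph{column} if each of its partitions consists of equal entries not exceeding $M$. There are $M^k$ different columns, and their excesses lie in the interval $(-L,(k-1)L]$.

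Let $\Pi$ have entries at most $M$ and excess at least $C$. In each $\Pi_j$, form as many disjoint groups of equal entries with sum $L$ as possible. The remaining entries have sum less than $ML$. Let $N$ be the smallest number of groups obtained in one partition. Taking $N$ groups from each partition, we get a decomposition
\[
\Pi=\Pi'\cup\Gamma_1\cup\dots\cup\Gamma_N,
\]
where the $\Gamma_i$ are columns and $\Pi'$ is a possibly empty datum of degree $\rho<ML$.

Since $e(\Pi')\leq kML$, the total excess of the columns is at least $C-kML$. Hence at least $(C-kML)/(kL)$ of them have positive excess. If $C$ is large in terms of $k$ and $M$, then some column $\Gamma$ with $e(\Gamma)\geq1$ occurs at least $MLn_0+3R$ times. Set aside $\rho n_0+3R$ copies of $\Gamma$.

The datum $\Lambda=n_0\Gamma$ satisfies the assumptions of $(*)$. By Lemma~\ref{absorb}, if $\rho>0$, then
\[
\Theta_0=\Pi'\cup\rho\Lambda
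\]
is realizable through a general point. This uses $\rho n_0$ of the copies set aside.

Let $N'$ be the number of columns that were not set aside. Their total excess is at least
\[
C-kML-kL(MLn_0+3R).
\]
Enlarging $C$, we can make this number positive and $N'$ as large as we wish. Vinogradov's theorem, applied to $(N'+3R)L-3$, then gives
\[
N'+3R=n_1+n_2+n_3,
\]
where $n_i\geq R$ and each $n_iL-1$ is a prime.

The excesses of these $N'$ columns differ from their mean by less than $kL$. Order the columns successively, choosing a non-positive deviation from the mean when the sum of the preceding deviations is non-negative, and a positive one otherwise. This is always possible, since the deviations add up to zero. All partial sums of the deviations then lie in $[-kL,kL]$. As the mean is positive, every segment of the resulting list has total excess at least $-2kL$.

Cut the list into three segments of lengths $n_i-R$, and add $R$ copies of $\Gamma$ to each of them. We obtain data $\Theta_1,\Theta_2,\Theta_3$ of degrees $n_iL$ with
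\[
e(\Theta_i)\geq R-2kL=2k .
\]
By $(*)$, each of them is realizable through a general point. Since $\Pi$ is the union of $\Theta_1,\Theta_2,\Theta_3$ and, if $\rho>0$, of $\Theta_0$, the theorem follows from Lemma~\ref{glue}. \qed

\section{Halphen's theorem}\label{s5}

In this section, we prove Theorem~\ref{halphen}. The first assertion is a consequence of Theorem~\ref{main}. The second one needs only Lemmas~\ref{seed} and~\ref{dual}.

\begin{proof}[Proof of Theorem~\ref{halphen}]
The datum formed by the partitions $(a_j^{d/a_j})$ has excess $d\chi$, and its entries do not depend on $d$. If $\chi>0$, it is realizable through a general point for all large $d$ by Theorem~\ref{main}. Its realizations are exactly the collections $(X_j^{a_j})$ given by solutions in square-free forms.

Conversely, suppose that solutions of degree $d$ pass through a general point. They realize finitely many branch data, so one of these data is realizable through a general point. Its $j$th partition has at most $d/a_j$ entries, and therefore its excess is at most $d\chi$. By \eqref{nec}, we have $d\chi\geq2$. This proves (1).

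To prove (2), let $q=d-1$ be a power of a prime $p$. Since $a_j$ divides $q+1$, it is not divisible by $p$. Consider the polynomial map
\[
\Psi:\bigoplus_jS_{d/a_j}\longrightarrow S_d,\qquad
(X_j)\longmapsto\sum_jX_j^{a_j},
\]
which is defined over $\Z$. By Lemma~\ref{seed} with $\kappa=1$, it vanishes at a point over $\overline\F_p$ of the form
\[
X_j=\gamma_j^{1/a_j}\,\ell_j^{\,d/a_j},
\]
and these forms are pairwise coprime. The image of the differential of $\Psi$ at this point is the part of degree $d$ of the ideal generated by the forms $a_jX_j^{a_j-1}$. Equivalently, the ideal is generated by the $\ell_j^{w_j}$ with $w_j=d-d/a_j$. We have $d\leq q+k-3$ and
\[
\sum_j(q-w_j)=d+d\chi-k\geq q-2=2q-1-d .
\]
By Lemma~\ref{dual}(1), the differential is surjective. Hence the scheme $\Psi^{-1}(0)$ is smooth over $\Z$ at this point, and every open neighborhood of the point contains a complex point. It remains to take the neighborhood on which the resultants of all pairs of the $X_j$ are invertible.
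\end{proof}

\end{document}
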